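# Learning Threats and Promises in Stackelberg Games with Non-myopic Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated Stackelberg games between a principal and a discounting agent whose payoffs she does not know. Known learning algorithms for general games compete with the best fixed commitment. An informed principal can often earn far more by rewarding and punishing the agent over time.

We show that an uninformed principal can do almost as well. Consider any $m\times n$ game in which the agent is not indifferent to her play, and suppose she has bounds on his patience $T_\gamma$. She can then achieve regret $\mathrm{poly}(m,n,T_\gamma,\log T)$ against the best *history-dependent* policy of an informed principal. This follows from a general reduction whose cost depends on the metric entropy of the model class and has no exploration term. Its core is a mechanism that makes the agent name the principal's best policy. Under a responsiveness condition, the reduction also gives polylogarithmic regret with hidden actions, private types, and unknown Markov dynamics.

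Our guarantees require an agent who optimizes very precisely, and an upper bound on his patience. We prove that both requirements are necessary.

## 1 Introduction

A regulator inspects the same firm every quarter, and an employer contracts with the same worker every week. In each round of such a *Stackelberg game*, a principal (she) commits to an action and an agent (he) responds. If she does not know his payoffs, she must learn them from someone who has reason to mislead her.

Haghtalab, Lykouris, Nietert and Wei [HLNW22] showed how to learn when the agent discounts the future by a factor $\gamma$. They delay feedback until manipulation no longer pays, and then run an algorithm that tolerates approximate best responses. Their policies approach the *static benchmark*, which is $T$ times the value of the best one-round commitment.

Against a forward-looking agent, this benchmark can be far below what an informed principal earns. In the prisoner's dilemma, every fixed commitment is met with defection, while a threat of retaliation obtains cooperation. The difference is linear in $T$. The authors of [HLNW22] point out this gap, and caution that an uninformed principal may be unable to construct effective threats.

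There are two obstacles. First, threats work by reacting to the agent, whereas delays work by not reacting. Second, the search space is enormous. Even the static benchmark can take exponentially many best responses to learn [PSTZ19]. We therefore ask:

> *Can a principal who does not know the agent earn as much as one who does?*
>
> *Can she learn to do so in polynomially many rounds?*

### 1.1 Our contribution

We answer both questions affirmatively. Our benchmark, defined in Section 2, is the optimal $T$-round policy of a principal who knows everything and has ties broken in her favor. It is evaluated at discount factor $(1-T^{-4})\gamma$. For every game, this adjustment lowers the benchmark by at most $1$, except on a set of discount factors of measure $2T^{-2}$.

**Selecting a policy without exploring.** Section 3 presents our main tool, Waiver. It selects the best of $N$ candidate policies after trying only one, chosen at random. The principal offers the agent a small bounty, paid in future play, for exhibiting a situation in which a candidate serves her badly. Before he learns which candidate will be tested, he must waive the bounty on one of them. He waives it on the candidate with the least to expose, which is the one she wants. To send these messages, he chooses between two actions among which she has made him almost indifferent.

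**Reaching the dynamic benchmark.** In Section 4 we show that an optimal informed policy can be compressed into a robust automaton whose value can be checked one state at a time. Applying Waiver to one automaton per model gives a general regret bound (Theorem 4.2). Once the principal has a way to receive messages, the size of the model class enters only through the logarithm of its covering number.

**Applications.** Section 5 treats three settings, summarized in Table 1. For finite games we need no margin, volume or genericity condition on best response regions. Either the principal finds a way to receive messages, or she proves that no threat can ever move the agent.

| Environment | Earlier regret, against the best fixed commitment | This work, against the best dynamic policy |
|---|---|---|
| Finite games | $\widetilde O(T_\gamma(V^{-1}\sqrt m+nm^{2.5}))$, where the inverse volume $V^{-1}$ can be exponential in $m$ [HLNW22] | $\widetilde O(T_\gamma(m^2n^2+m^4n))$ |
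| Hidden actions and private types | A power of $T$, for contracts with myopic agents [ZBY+23, ASZ26] | $\mathrm{poly}(\text{size},T_\gamma,1/\sigma,\log T)$ |
| Episodic Markov games | $\widetilde O(T^{2/3})$ in a related model [GMMR23] | $\mathrm{poly}(\text{size},T_\gamma,\log T)$ |

*Table 1. Here $T_\gamma=1/(1-\gamma)$. The bounds are shown for $\gamma\ge1/2$ with $T_\gamma$ known up to a constant factor. Our last two rows assume that some simple commitment changes the agent's behavior, by an amount $\sigma$ in the second row. The earlier results in those rows do not need this assumption.*

**Limits.** Our guarantees hold for all utility-maximizing agents, however they break ties, and they tolerate exponentially small optimization errors. Section 6 shows that errors of size $2^{-O(m/\log m)}$ can already force exponential regret. It also shows that no policy has regret $\mathrm{poly}(T_\gamma,\log T)$ for all $\gamma$ at once. All our bounds concern regret, and we make no claim about running time.

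### 1.2 Related work

Learning commitments from best responses began with [LCM09], whose bisection along segments we use. In finite games, the number of queries needed is exponential in the worst case [PSTZ19, BBC+24]. Strong lower bounds for myopic agents also hold with private types [BBC+26] and for contracts [ZBY+23, ASZ26]. These bounds do not apply here, because a myopic agent cannot be paid in future play.

Learning against discounting agents was introduced for pricing in [ARS13]. It was extended to general games in [HLNW22], the work closest to ours, and to hidden types and actions in [WZY25]. All three use static benchmarks, and we borrow their use of delays. Deng, Lahaie and Mirrokni [DLM20] compete with an optimal dynamic mechanism in auctions, where bids and money are available. Against an undiscounted agent, even the static benchmark may be unlearnable [ARS13, AHPY24].

Optimal dynamic commitments for known payoffs are studied in [ZT15, CAK23, GMMR23]. Summarizing a history by the agent's promised utility is classical [SS87, APS90], and [GMMR23] discretize such promises. Making incentives robust by giving the agent a small share of the principal's payoff is an idea from one-shot contract design [DRT21, ZBY+23]. We need a dynamic version of it.

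Waiver is related to elicitation through randomly selected tests [BDM64, AM92], to scoring rules for decisions [Bou11, CKRS14], and to rational proofs [AM12], which also rely on exponentially small rewards. Those works are given a message space, and most are also given money. Here both must be built from the unknown game.

## 2 Framework

### 2.1 Model

The principal has a convex action set $\mathcal X$, and the agent has a finite action set $\mathcal Y$. In round $t\le T$ she plays $x_t$, he sees it and picks $y_t$, and both observe a signal $z_t\sim P(\cdot\mid x_t,y_t)$ from a finite set $\mathcal Z$. Observed actions are the special case $z_t=y_t$. She receives $u(x_t,z_t)\in[0,1]$ and does not discount. He receives $v(x_t,y_t)\in[0,1]$, weighted by $\gamma^{t-1}$. Both $v$ and $P$ are affine in $x$.

The agent knows the *environment* $\theta=(v,P,\gamma)$. The principal knows $u$, $T$, and a class $\Theta$ containing $\theta$.

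**Policies and losses.** The principal commits to a *policy*, which the agent knows. It maps each public history to a finitely supported lottery over her next action and an accompanying announcement, such as the result of a coin toss. The agent cannot make announcements. She *idles* when she plays a fixed default action regardless of what happens.

A *node* is a public history ending with her current action. Let $Q(a,y)$ be the agent's utility, discounted to the present, from playing $y$ at node $a$ and continuing optimally. The *loss* of $y$ is $\max_{y'}Q(a,y')-Q(a,y)$. By telescoping, any strategy falls short of the optimum by its expected discounted sum of losses.

An agent is *$\varepsilon$-rational* if almost surely all his actions have loss at most $\varepsilon$. Utility maximizers are exactly the $0$-rational agents.

**Benchmark and regret.** Let $\mathrm{OPT}_H(\theta)$ be the supremum of the principal's expected total payoff over all $H$-round policies and all $0$-rational responses to them. Put $\xi=T^{-4}$ and $\theta^-=(v,P,(1-\xi)\gamma)$. The *regret* is
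$$\mathrm{OPT}_T(\theta^-)-\mathbb E\sum_{t=1}^T u(x_t,z_t),$$
where play takes place in the true environment $\theta$.

**Regularity assumptions.** Write $V(x)=\max_y v(x,y)$. The principal knows positive numbers $\tau,\gamma_0,\kappa$ such that every environment in $\Theta$ satisfies
$$T_\gamma\le\tau,\qquad \gamma\ge\gamma_0,\qquad V(x^+)-V(x^-)\ge\kappa\ \text{ for some }x^+,x^-\in\mathcal X.$$
The last condition says that the agent cares about what she does. The actions $x^\pm$ depend on the environment and are unknown. The parameters $\gamma_0$ and $\kappa$ enter our bounds only logarithmically, and we write $\iota=\ln\frac{T}{\gamma_0\kappa}$. We take $2\le\tau\le T$, since our bounds are trivial when $\tau>T$.

### 2.2 Reduction to stand-alone policies

Two devices let us analyze pieces of a policy separately. The first is delay, as in [HLNW22, Proposition 2.1].

A *probe* is a finite policy $\pi$ with a deterministic first action. Let $\mathrm{loss}_\pi(y)$ be the first-round loss of $y$ when $\pi$ is the whole game. Call $y$ a *$\delta$-best response* to $\pi$ if $\mathrm{loss}_\pi(y)\le\delta$.

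**Proposition 2.1.** *Suppose that from some history on, the principal follows an $L$-round policy $\pi$ against an $\varepsilon$-rational agent.*

*(a) His expected discounted utility in these rounds is within $\tau\varepsilon+\tau\gamma^L$ of his optimum against $\pi$ alone.*

*(b) If $\pi$ is a probe and is followed by $\lceil\tau\ln(\tau/\varepsilon)\rceil$ idle rounds, his first action is a $2\varepsilon$-best response to $\pi$.*

*Proof.* He is within $\tau\varepsilon$ of optimal for the whole continuation, and the rounds after the first $L$ contribute between $0$ and $\tau\gamma^L$. This gives (a). For (b), the idle rounds add the same constant to every $Q$-value, and later rounds add between $0$ and $\varepsilon$. ∎

We call the procedure in (b) a *query* of $\pi$.

The second device is random termination. A policy *aborts at rate $\zeta$* if after each round, independently with probability $\zeta$, the principal announces that she will idle until the end. The value of idling depends only on the time. Hence, before an abort, losses equal those of the original policy under discount factor $(1-\zeta)\gamma$. For fixed behavior before the abort, the principal forfeits at most $\zeta T^2$.

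**Proposition 2.2.**

*(a) $\mathrm{OPT}_T(\theta^-)$ is at least the static benchmark.*

*(b) $\mathrm{OPT}_T\le \mathrm{OPT}_H+T-H$ for all $H\le T$, in every environment.*

*(c) For every $(v,P)$, we have $\mathrm{OPT}_T(\theta)\le\mathrm{OPT}_T(\theta^-)+1$ for all $\gamma\in(0,1)$ outside a set of measure at most $2T^{-2}$.*

*Proof.* For (a), play a constant action. For (b), condition on the first $T-H$ rounds. What remains is an $H$-round policy facing a $0$-rational agent.

For (c), write $O(\gamma)=\mathrm{OPT}_T(v,P,\gamma)$. Aborting shows that $O(\gamma)\ge O((1-\zeta)\gamma)-\zeta T^2$ for all $\zeta\in(0,1)$. So $O(\gamma)+T^2\ln\gamma$ is nondecreasing, and $O$ is measurable. The function $O(\gamma)-O((1-\xi)\gamma)+\xi T^2$ is nonnegative. Its integral over $(0,1)$ is at most $\xi T+\xi T^2$, because $\int_0^1O((1-\xi)\gamma)\,d\gamma\ge\int_0^{1-\xi}O(\gamma)\,d\gamma$. Markov's inequality completes the proof. ∎

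## 3 Waiver: Selecting a Policy without Exploration

This section solves a selection problem. There are $N$ candidates, each with $N$ tests, and the principal wants the candidate whose worst test result is best. Her budget of rounds is polylogarithmic in $N$.

### 3.1 Model and preliminaries

Let $N=2^K$, and identify $[N]$ with the $K$-bit strings. Waiver has three inputs: a channel, a list of prizes, and the tests.

**Definition 3.1.** An *$(\eta,\nu)$-channel of length $\ell$* is an $\ell$-round policy together with a decoder from its public transcripts to $[N]$, with the following property. For each message in $[N]$, the agent has a strategy that is within $\eta$ of optimal against this policy alone, and that makes the decoder output the message with probability at least $1-\nu$.

**Prizes.** The prizes are actions $x^1,\dots,x^N$ for which
$$\kappa^\star:=\max_jV(x^j)-\frac1N\sum_jV(x^j)>0 .$$
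The principal does not know which prize the agent likes. She pays him by letting him choose one instead of receiving a random one. This is worth $\kappa^\star$ to him.

**Tests.** Fix $\zeta\in(0,1)$ and $D\ge\ell+1$. For each $c,s\in[N]$, test $s$ of candidate $c$ consists of a $(D+1)$-round probe $\pi_{c,s}$ that aborts at rate $\zeta$, and a *grade* $\phi_{c,s}:\mathcal Z\to[0,1]$ for its first signal. When the agent's first action is $y$, write $\Phi_{c,s}(y)$ for the expected grade and $\mathrm{loss}_{c,s}(y)$ for the loss. Define
$$b=\zeta\gamma^{\ell+1}\kappa^\star,\qquad \mathrm{score}(c)=\min_{s,y}\Big\{\Phi_{c,s}(y)+\frac{\mathrm{loss}_{c,s}(y)}{b}\Big\}\in[0,1].$$
The score is roughly the worst expected grade over all tests and all near-best responses. The principal does not need to know $b$.

### 3.2 Design and analysis of Waiver

> **Algorithm 1: Waiver** (takes $2\ell+D+1$ rounds)
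>
> 1. Run the channel to receive $\hat c$. Then draw and announce a uniform $c\in[N]$.
> 2. Run the channel to receive $\hat s$. Then draw and announce a uniform $s\in[N]$.
> 3. Play the first round of $\pi_{c,s}$, observe the signal $z$, and toss the abort coin.
> 4. If there is no abort, play the other $D$ rounds of $\pi_{c,s}$.
> 5. If there is an abort, run the channel to receive $j$. With probability $\mathbf 1\{c\ne\hat c,\ s=\hat s\}\,(1-\phi_{c,s}(z))$, play $x^j$. Otherwise play a uniformly random prize. Then idle for $D-\ell-1$ rounds.
> 6. Return $\hat c$.

The messages have no effect on which test is run. So the agent's own preferences among the candidates, however strong, do not enter his choice of $\hat c$.

**Theorem 3.2.** *Run Waiver with an $(\eta,\nu)$-channel. If the agent is within $2\eta$ of optimal against Waiver alone, then*
$$\mathbb E\,\mathrm{score}(\hat c)\ \ge\ \max_c\mathrm{score}(c)-N^2\Big(\frac{5\eta}{\gamma^{2\ell}b}+\frac{3\nu}{\kappa^\star}\Big).$$

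*Proof.* Consider the variant in which the prize is always random. There the messages have no consequences, and the agent attains his optimum $C$ by playing optimally within each channel run and within the test.

In Waiver itself, let $y$ be his action in Step 3, and put
$$G=b\,\mathbf 1\{c\ne\hat c,\ s=\hat s\}\,(1-\Phi_{c,s}(y))-\mathrm{loss}_{c,s}(y).$$
Choosing the prize adds at most $\kappa^\star$ to his payoff in round $3\ell+2$. Step 5 is reached with probability $\zeta$, independently of $z$. So every strategy has utility at most $C+\gamma^{2\ell}\,\mathbb EG$.

We have $G\le b(1-\mathrm{score}(c))$ when the indicator equals $1$, and $G\le0$ otherwise. The draw $c$ is independent of $\hat c$, and $s$ is independent of $(\hat c,c,\hat s)$. Writing $A(c')=\sum_{c\ne c'}(1-\mathrm{score}(c))$, his utility is therefore at most
$$C+\gamma^{2\ell}\,\frac{b}{N^2}\,\mathbb EA(\hat c).\tag{1}$$

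Now let $c^\star$ maximize the score, and let $(s_c,y_c)$ attain the minimum that defines $\mathrm{score}(c)$. Consider the following strategy.

- He sends $c^\star$ in Step 1, $s_c$ in Step 2, and his favorite prize in Step 5.
- In Step 3 he plays $y_c$ if the first two messages arrived correctly, $c\ne c^\star$, and $s=s_c$. Otherwise he plays an action of zero loss.
- Elsewhere he plays optimally.

The three messages cost him at most $3\eta$. Under this strategy $G\ge0$ always, and $\mathbb EG\ge bA(c^\star)/N^2-2\nu b$. Errors in the third message lower the value of choosing the prize from $\kappa^\star$ to no less than $\kappa^\star-\nu$. Since $\kappa^\star\le1$, his optimal utility is at least
$$C-3\eta+\gamma^{2\ell}b\Big(\frac{A(c^\star)}{N^2}-\frac{3\nu}{\kappa^\star}\Big).\tag{2}$$
By hypothesis, (1) is at least (2) minus $2\eta$. The claim follows because $A(\hat c)-A(c^\star)=\mathrm{score}(\hat c)-\mathrm{score}(c^\star)$. ∎

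### 3.3 Building a channel

Theorem 3.2 needs $\eta$ to be exponentially small. Bisection reaches this precision with polynomially many queries. Call a set $E\subseteq\mathcal Z$ *controlled* if $P(E\mid x,y)=e(y)\in\{0,1\}$ for all $x$ and $y$.

**Lemma 3.3.** *Let the agent be $\varepsilon$-rational. Suppose the principal holds a controlled set $E$ and $L$-round probes $\pi_0,\pi_1$, where $\pi_i$ has a $2\varepsilon$-best response with $e(y)=i$. Then $\lceil\log_2(6\tau/\varepsilon)\rceil$ queries of $L$-round probes yield a $(3\tau\varepsilon,0)$-channel of length $KL$.*

*Proof.* Let $x_0,x_1$ be the first actions of the two probes. For $p\in[0,1]$, let $\pi_p$ first play $x_p=(1-p)x_0+px_1$. It then publicly continues as $\pi_1$ with probability $p$, and as $\pi_0$ otherwise. If $W_i(z)\in[0,\tau]$ is the agent's optimal continuation value in $\pi_i$, his first-round $Q$-value in $\pi_p$ is
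$$v(x_p,y)+\gamma\sum_zP(z\mid x_p,y)\big((1-p)W_0(z)+pW_1(z)\big).$$
This is $3\tau$-Lipschitz in $p$, so losses are $6\tau$-Lipschitz.

Bisect $[0,1]$ using queries. Maintain that the left endpoint has a $2\varepsilon$-best response with $e=0$, and the right endpoint has one with $e=1$. Once the interval has length at most $\varepsilon/(6\tau)$, its left endpoint $p$ has $3\varepsilon$-best responses of both kinds.

The channel runs $\pi_p$ a total of $K$ times, and records whether each first signal lies in $E$. The agent can send any string without error, using only actions of loss at most $3\varepsilon$. ∎

## 4 Extending Waiver to the Dynamic Benchmark

A test grades a single round, whereas the principal cares about $T$ rounds. We bridge this gap with policies whose total payoff can be verified locally. Throughout, let
$$\Delta=\frac{\gamma_0\kappa\xi}{6T^3},\qquad \rho=\frac{\Delta}{24T^2}=\frac{\gamma_0\kappa}{144\,T^9}.$$

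### 4.1 Structural properties of optimal policies

An $H$-round *controller* has finitely many states, each belonging to one round, and an initial state $s_1$. In state $s$ the principal announces $s$ and plays $x(s)$. She then draws the next state $s'$ from a distribution determined by $s$ and the signal. Functions of $s'$ are taken to be zero after the last round.

**Proposition 4.1.** *For every $\theta\in\Theta$ and $2\le H\le T$, there is an $H$-round controller with at most $1/\rho$ states, and a function $g$ from its states to $[0,T]$, such that in environment $\theta$:*

*(i) $g(s_1)\ge\mathrm{OPT}_{H-1}(\theta^-)-3$.*

*(ii) $\mathbb E[u(x(s),z)+g(s')\mid s,y]\ge g(s)$ whenever $y$ has loss at most $\Delta$ at $s$.*

*Proof.* Let $\gamma'=(1-\xi)\gamma$. Take an $(H-1)$-round policy that comes within $1$ of $\mathrm{OPT}_{H-1}(\theta^-)$. At each node $a$, let $w(a)$ be the agent's optimal value in $\theta^-$. By backward induction, choose a *recommended* action $y(a)$ of zero loss in $\theta^-$ that maximizes the principal's remaining payoff. Call that payoff $h(a)$.

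*Step 1: compression.* Group the nodes by their round and by $\lfloor w(a)/\Delta\rfloor$. Represent each group by a node with the largest $h$. The controller $\mathcal C_0$ has the representatives as its states. It draws the next node as the policy does, and then moves to that node's representative. It starts at the first-round state $s_1$ with the largest $h$, so $h(s_1)\ge\mathrm{OPT}_{H-1}(\theta^-)-1$.

Define the *advantage*
$$\alpha(s,z)=u(x(s),z)+\mathbb E[h(s')\mid s,z]-h(s)\in[-T,T].$$
Let $\psi$ be a map from states to agent actions. Let $U^\psi(s)$ and $A^\psi(s)$ be the expected $\gamma'$-discounted sums of $v$ and of $\alpha$, when $\psi$ is played in $\mathcal C_0$ from $s$. Moving to a representative changes $w$ by at most $\Delta$ and never lowers $h$. So, for every $\psi$ and for the recommended map $\psi_0$,
$$U^\psi(s)\le w(s)+T\Delta,\qquad U^{\psi_0}(s)\ge w(s)-T\Delta,\qquad A^{\psi_0}(s)\ge0.\tag{3}$$

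*Step 2: sharing the advantage.* The controller $\mathcal C$ follows $\mathcal C_0$, but after each round it *settles* with probability $\xi$. To settle, it plays $x^+$ for one round with probability $\frac12+\frac{\alpha(s,z)}{2T}$, and $x^-$ otherwise. It then idles until the end. If it never settles, it idles in round $H$. This adds three states per round, for a total of at most $T(T/\Delta+4)\le1/\rho$.

Suppose an agent in environment $\theta$ plays $\psi$ on the states of $\mathcal C_0$, and best responds on the added states. His utility in $\mathcal C$ from a state $s$ of $\mathcal C_0$ is
$$U^\psi(s)+\lambda A^\psi(s)+(\text{a term depending only on the round}),\qquad \lambda=\frac{\gamma\xi\,(V(x^+)-V(x^-))}{2T}.$$
If all actions of $\psi$ have loss at most $\Delta$ in $\mathcal C$, this utility is at least that of $\psi_0$ minus $T\Delta$. By (3), it follows that
$$A^\psi(s)\ge-3T\Delta/\lambda\ge-1/T\qquad\text{for every state }s\text{ of }\mathcal C_0.$$

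*Step 3: removing the discount.* Play such a $\psi$ in $\mathcal C_0$ from $s_1$. Put $A_t=\mathbb EA^\psi(s_t)$ for $t<H$, and $A_H=0$. Then
$$\mathbb E\sum_{t<H}u(x_t,z_t)-h(s_1)=\sum_{t<H}\mathbb E\,\alpha(s_t,z_t)=\sum_{t<H}(A_t-\gamma'A_{t+1})=A_1+(1-\gamma')\sum_{1<t<H}A_t\ge-1 .$$
Settling costs the principal at most $\xi T^2\le1$. So against $\psi$, the controller $\mathcal C$ earns at least $\mathrm{OPT}_{H-1}(\theta^-)-3$, whatever happens on the added states.

Finally, let $g(s)$ be her least expected remaining payoff in $\mathcal C$, over agents restricted to actions of loss at most $\Delta$. This is a finite Markov decision problem, so a map from states to actions attains the minimum. That gives (i), and its Bellman equation gives (ii). ∎

### 4.2 A general regret bound

The distance between two environments is the largest of $|\gamma-\tilde\gamma|$, $\sup_{x,y}|v-\tilde v|$, and $\sup_{x,y}\|P-\tilde P\|_{\mathrm{TV}}$. Partition $\Theta$ into $\mathcal N$ *cells* of diameter at most $\rho$. Let $K$ be the least integer with $N=2^K\ge2\mathcal N/\rho$, so that $K=O(\ln\mathcal N+\iota)$.

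A channel of length $\ell$ is *good* if it is an $(\eta_\ell,N^{-6})$-channel, where
$$\eta_\ell=\gamma_0^{3\ell+1}N^{-7}.$$

> **Algorithm 2: WaiveAndCommit** (starts after round $T_0$, with a good channel of length $\ell$)
>
> 1. Set $\eta=\eta_\ell$, $\zeta=\rho$, $D=\lceil\tau\ln(\tau/\eta)\rceil$, and $H=T-T_0-(2\ell+D+1)$.
> 2. In each cell $c$, pick $\theta_c$ such that $\mathrm{OPT}_{H-1}(\theta_c^-)$ is within $1$ of its supremum over the cell. Let $\mathcal C_c$ and $g_c$ be given by Proposition 4.1 for $\theta_c$.
> 3. Let $\pi_{c,s}$ run $\mathcal C_c$ from state $s$, cut or padded with idle rounds to length $D+1$, and aborting at rate $\rho$. Its grade is $\phi_{c,s}=\frac12+\frac{F_{c,s}}{4T^2}$, where
> $$F_{c,s}(z)=g_c(s_1)+H\big(u(x(s),z)+\mathbb E[g_c(s')\mid s,z]-g_c(s)\big).$$
> 4. Let the prizes be the actions $x^\pm$ of all the $\theta_c$. Repeat entries so that the lists of cells, states and prizes each have length $N$.
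> 5. Run Waiver to obtain $\hat c$. For the last $H$ rounds run $\mathcal C_{\hat c}$, aborting at rate $\rho$.

The inputs to Waiver are valid. Indeed $|F_{c,s}|\le2T^2$, and $\tau\ln(1/\gamma_0)\ge\tau(1-\gamma)\ge1$ gives $D\ge3\ell+1$.

**Theorem 4.2.** *Suppose that after $T_0$ rounds the principal holds a good channel of length $\ell$. Against every $(\eta_\ell/\tau)$-rational agent, WaiveAndCommit has regret at most*
$$T_0+2\ell+D+9\;=\;T_0+O\big(\tau\,(\ln\mathcal N+\iota+\ell\ln(1/\gamma_0))\big).$$

*Proof.* The bound is trivial if $H<2$, so assume $H\ge2$. Let $c^\circ$ be the cell of the true environment $\theta$.

*Waiver is accurate.* In $\theta$, the two prizes of $\theta_{c^\circ}$ differ in value by at least $\kappa-2\rho\ge\kappa/2$. Hence $\kappa^\star\ge\kappa/(2N)\ge N^{-2}$. Since $\rho\ge1/N$, we get $\gamma^{2\ell}b\ge\gamma_0^{3\ell+1}N^{-3}=\eta N^4$.

By Proposition 2.1(a), the agent is within $2\eta$ of optimal against Waiver alone. This accounts for his interest in the last $H$ rounds, which are too distant to matter. Theorem 3.2 gives
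$$\mathbb E\,\mathrm{score}(\hat c)\ge\mathrm{score}(c^\circ)-8N^{-2}.\tag{4}$$

*The true cell scores well.* If two environments are at distance $\delta$, backward induction shows that their $Q$-values in a controller differ by at most $3T^2\delta$. Their losses then differ by at most $6T^2\delta$. Aborting at rate $\rho$ in $\theta$ gives the losses of an environment within distance $2\rho$ of $\theta_{c^\circ}$. Cutting to $D+1$ rounds changes losses by at most $\tau\gamma^D\le\eta$.

So if $\mathrm{loss}_{c^\circ,s}(y)\le b$, then the loss of $y$ at state $s$ of $\mathcal C_{c^\circ}$ in environment $\theta_{c^\circ}$ is at most $b+\eta+12T^2\rho\le\Delta$. By Proposition 4.1(ii), $F_{c^\circ,s}$ then has mean at least $g_{c^\circ}(s_1)$ in $\theta_{c^\circ}$. Its mean in $\theta$ differs by at most $4T^2\rho\le1$.

Actions with loss above $b$ give terms larger than $1$ in the definition of the score, so they can be ignored. By Proposition 4.1(i) and the choice of $\theta_{c^\circ}$,
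$$4T^2\big(\mathrm{score}(c^\circ)-\tfrac12\big)\ge g_{c^\circ}(s_1)-1\ge\mathrm{OPT}_{H-1}(\theta^-)-5.\tag{5}$$

*A high score guarantees a high payoff.* In any environment and against any agent, telescoping shows that the controller $\mathcal C_c$ satisfies
$$\mathbb E\sum_{t=1}^Hu(x_t,z_t)=\frac1H\sum_{t=1}^H\mathbb E\,F_{c,s_t}(z_t).$$
Consider an action $y$ taken at a state $s$ in the last $H$ rounds, before any abort. Its loss in the actual game is at most $\eta$, so $\mathrm{loss}_{\hat c,s}(y)\le2\eta$. The definition of the score gives
$$\Phi_{\hat c,s}(y)\ge\mathrm{score}(\hat c)-2\eta/b\ge\mathrm{score}(\hat c)-2N^{-4}.$$
Aborts cost at most $\rho T^2\le1$. By (4) and (5), the principal's expected payoff is at least
$$4T^2\big(\mathrm{score}(c^\circ)-\tfrac12-10N^{-2}\big)-1\ \ge\ \mathrm{OPT}_{H-1}(\theta^-)-7 .$$
By Proposition 2.2(b), her regret is at most $T-H+8=T_0+2\ell+D+9$. ∎

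## 5 Applications

It remains to find a good channel in each setting. The theorems below hold against every utility-maximizing agent, and more generally against every $\varepsilon$-rational agent for the $\varepsilon$ chosen in the proof.

### 5.1 Finite Stackelberg games

**Model.** Here $\mathcal X$ is the simplex with vertices $e_1,\dots,e_m$, the agent has $n$ actions, and his action is observed. Both payoffs are linear in $x$. The class $\Theta$ contains all environments of this form that satisfy the regularity assumptions.

**Theorem 5.1.** *There is a policy for finite Stackelberg games with regret*
$$O\big(\tau\Lambda(\Lambda+m^3)\big),\qquad\text{where }\Lambda=mn\,\iota^2\,\tau\ln(1/\gamma_0).$$
*If $\gamma\ge1/2$ and $T_\gamma$ is known up to a constant factor, this gives $\widetilde O(T_\gamma(m^2n^2+m^4n))$.*

*Proof.* A grid on the payoff matrix and on $\gamma$ gives $K=O(mn\iota)$. Set $L=\lceil\tau\ln(\tau/\rho)\rceil$, $\ell=KL$, and $\varepsilon=\eta_\ell/(3\tau)$. Then $\ln(\tau/\varepsilon)=O(\Lambda)$, so a query of an $L$-round probe takes $O(\tau\Lambda)$ rounds.

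First query the probe that always plays $e_1$, and let $y_0$ be the response. For $i,j,k\in[m]$, let $\pi_{ijk}$ play $e_i$ in its first round. In its other $L-1$ rounds, it plays $e_k$ if the first response was $y_0$, and $e_j$ otherwise. The initial probe is $\pi_{111}$. Query all the others.

*Case 1: some response differs from $y_0$.* Lemma 3.3 applies to $\pi_{111}$ and that probe, with $E=\mathcal Y\setminus\{y_0\}$. It yields a good channel after $O(\Lambda)$ more queries. Theorem 4.2 gives the bound.

*Case 2: every response is $y_0$.* We show that even an informed principal cannot move the agent. Let $\Gamma=\gamma+\dots+\gamma^{L-1}$. For all $i,j,k$ and all $y\ne y_0$,
$$v(e_i,y_0)-v(e_i,y)\ge\Gamma\,(V(e_j)-V(e_k))-2\varepsilon.$$
By linearity, this holds with any $x\in\mathcal X$ in place of $e_i$.

Taking $j=k$ gives $V(x)\le v(x,y_0)+2\varepsilon$, and hence $\min_kV(e_k)\le\min_xV(x)+2\varepsilon$. Convexity gives $\max_jV(e_j)=\max_xV(x)$. Put $\bar\kappa=\max V-\min V\ge\kappa$ and $\gamma'=(1-\xi)\gamma$. For all $x$ and all $y\ne y_0$,
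$$v(x,y_0)-v(x,y)\ \ge\ \Gamma(\bar\kappa-2\varepsilon)-2\varepsilon\ \ge\ \frac{\gamma\bar\kappa}{1-\gamma}-2\rho\ >\ \frac{\gamma'\bar\kappa}{1-\gamma'}+\varepsilon.$$
The second step uses $\tau\gamma^L\le\rho$ and $2\tau\varepsilon\le\rho$. The third uses $\frac\gamma{1-\gamma}-\frac{\gamma'}{1-\gamma'}\ge\xi\gamma_0$ and $\xi\gamma_0\kappa\ge144\rho$.

Under any policy in $\theta^-$, the agent's current action changes his optimal discounted future payoff by at most $\gamma'\bar\kappa/(1-\gamma')$. So he always plays $y_0$, and $\mathrm{OPT}_T(\theta^-)=T\max_iu(e_i,y_0)$. The principal plays the maximizing $e_i$ in all remaining rounds. The displayed gap exceeds $\varepsilon$, so the true agent responds with $y_0$. Only the $m^3$ queries contribute to regret.

For the last statement, we can choose $\tau=O(T_\gamma)$ and $\gamma_0$ with $\tau\ln(1/\gamma_0)=O(1)$. ∎

**Remark 5.2 (Announcements).** The policy has finitely many nodes. Its announcements can therefore be encoded in arbitrarily small perturbations of its actions. A utility maximizer facing the perturbed policy is $\varepsilon$-rational for the original one. So Theorem 5.1 also holds in the model of [HLNW22], which has no announcements.

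**Remark 5.3 (Unknown parameters).** Take $\tau=\ln T$ and $\gamma_0=\kappa=1/T$. The resulting policy uses no information about the agent. For each fixed game with nonconstant $V$ and each $\gamma\in(0,1)$, it has regret $\mathrm{poly}(m,n,\log T)$ for all large $T$. By Proposition 2.2(c) and the Borel–Cantelli lemma, for almost every $\gamma$ the same holds against $\mathrm{OPT}_T(\theta)$ itself.

### 5.2 Hidden actions and private types

**Model.** In each round, the agent privately draws an independent type $\omega\in[k]$ from an unknown distribution $\mu$, and takes one of $n$ hidden actions. Thus $\mathcal Y=[n]^k$, and
$$v(x,y)=\sum_\omega\mu_\omega v_\omega(x,y_\omega),\qquad P(\cdot\mid y)=\sum_\omega\mu_\omega P_\omega(\cdot\mid y_\omega).$$
The distributions $P_\omega$ and the affine $[0,1]$-valued payoffs $v_\omega$ are unknown. The set $\mathcal X$ is the simplex or the unit cube in $\mathbb R^m$.

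The simplex covers Bayesian Stackelberg games in which only actions are observed. The cube covers contracts with $m$ outcomes, where $x$ lists the payments and payoffs are rescaled to $[0,1]$. In that case the benchmark is the optimal long-term contract.

**Regularity assumptions.** The *basic* actions are $e_1,\dots,e_m$, together with $0$ for the cube. We assume that the agent is *$\sigma$-responsive*, for a known $\sigma>0$. This means that there are basic actions $x_0,x_1$ and a signal $z$ such that $P(z\mid y_1)\ge P(z\mid y_0)+\sigma$ whenever each $y_i$ is a $\kappa$-best response to $x_i$ in the one-round game. For contracts, it is enough that some unit bonus makes some outcome more likely by $\sigma$.

**Theorem 5.4.** *Against $\sigma$-responsive agents, there is a policy with regret $\mathrm{poly}(k,m,n,|\mathcal Z|,\tau,1/\sigma,\iota)$.*

The proof is in Appendix A. The new difficulty is that signals are noisy, and an indifferent agent can mix so as to hide the point where his response jumps. We bisect at many thresholds, show that most of them give working channels, and decode by majority.

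### 5.3 Episodic Markov games

**Model.** Each round is now an episode of $d$ steps, on $S$ states, from a fixed initial state. At each step the players choose simultaneously among $m$ and $n$ actions. The signal is the trajectory of states and actions. The transition probabilities and the agent's per-step rewards in $[0,1]$ are unknown.

The set $\mathcal X$ consists of lotteries over the principal's deterministic history-dependent plans for an episode, and $\mathcal Y$ consists of the agent's deterministic plans. If he discounts each step by $\delta$, then $\gamma=\delta^d$, and $v$ is his expected discounted episode reward divided by $d$. The benchmark may use threats that span many episodes.

**Regularity assumptions.** The principal has a list of $I$ elements of $\mathcal X$. It contains some pair $x_0,x_1$ such that no $\kappa$-best response to $x_0$ begins with the same action as a $\kappa$-best response to $x_1$.

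**Theorem 5.5.** *There is a policy for episodic Markov games with regret $\mathrm{poly}(S,d,m,n,I,\tau,\iota)$.*

*Proof.* Change $\delta$, each reward, and each transition probability by at most $\rho/(3dS)$. Coupling the trajectories step by step shows that the environment moves by at most $\rho$. Hence $K=O(dS^2mn\ln(dS/\rho))$.

Set $\ell=K$ and $\varepsilon=\eta_\ell/(3\tau)$, and query every element of the list. Since $2\varepsilon\le\kappa$, two responses begin with different actions. The set of trajectories in which the agent begins with a given action is controlled. So Lemma 3.3 with $L=1$ yields a good channel, and Theorem 4.2 applies. ∎

Some responsiveness assumption is needed here. If the agent has only one action, the model contains a two-armed bandit, whose minimax regret is $\Omega(\sqrt T)$ [ACFS02].

## 6 Limits of Learning Dynamic Commitments

Our policies rely on tiny incentives and on the bound $\tau$. The next two results, proved in Appendix B, show that any comparable policy must do the same.

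**Theorem 6.1 (Precision is necessary).** *There is a constant $c>0$ such that the following holds for all large even $m$ and all $m\le T\le2^{cm}$. Consider finite games with $n=m+1$, known $\gamma=1/2$, and $\kappa=1/4$. For a suitable $u$, every policy has regret $\Omega(T/\log m)$ against some $2^{-cm/\log_2m}$-rational agent.*

For the same games and exactly rational agents, Theorem 5.1 gives regret $\mathrm{poly}(m,\log T)$.

**Theorem 6.2 (A bound on patience is necessary).** *For all integers $T>\tau\ge8$, there is a known $2\times2$ game with $\kappa=2/\tau$ in which every policy has regret $\Omega(\tau)$ when $\gamma=1/2$, or regret $\Omega(T/\tau)$ when $\gamma=1-1/\tau$.*

Take $\tau=\lceil T^\beta\rceil$ for a small $\beta>0$. It follows that no policy has regret $\mathrm{poly}(T_\gamma,\log(T/\kappa))$ for all $\gamma\ge1/2$ simultaneously. This separates the dynamic benchmark from the static one, for which [HLNW22] obtain such adaptivity under their regularity assumptions.

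## 7 Conclusion

We showed that a patient principal can match an informed one at a cost that is polynomial in the size of the game and in $\log T$. The agent's foresight is what makes this possible. It gives the principal a way to pay him, and so to buy the knowledge that she would otherwise have to find by search.

Three questions remain. First, what is the optimal polynomial in Theorem 5.1, and can it be achieved with efficient computation? Second, our channels use jumps in the agent's response. What is learnable when continuous private shocks make that response smooth? Third, our Markov games reset after each episode. Does the result extend to recurrent games without resets?

## A Supplementary Material for Hidden Actions and Private Types (Section 5.2)

*Proof of Theorem 5.4.* A grid on $\mu$, the $P_\omega$, and the coefficients of the $v_\omega$ gives $K=O(kn(m+|\mathcal Z|)\ln(km|\mathcal Z|/\rho))$. Set
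$$J=2(kn^2+1),\qquad M=2J+1,\qquad \chi=\frac{\sigma}{20J},$$
$$R=\lceil\chi^{-2}\ln(KMN^6)\rceil,\qquad \ell=KMR,\qquad \varepsilon=\frac{\eta_\ell}{3k\tau}.$$

*Measurements.* We will make at most $q=m+1+M\lceil\log_2(2/\varepsilon)\rceil$ measurements. To *measure* an action, query it $\lceil\chi^{-2}\ln(2Tq|\mathcal Z|)\rceil$ times and record the frequency of each signal.

Every response to a query is a $2\varepsilon$-best response. By the Azuma–Hoeffding inequality, with probability at least $1-1/T$, every recorded frequency is within $\chi$ of the signal's average probability under the responses played. Failure adds at most $1$ to the regret. We show that otherwise the construction below gives a good channel.

*Search.* Measure the basic actions, and choose $x_0,x_1,z$ with the largest measured increase in frequency. Write $e(y)=P(z\mid y)$ and $x_p=(1-p)x_0+px_1$. Let $f(p)$ denote the measured frequency of $z$ at $x_p$.

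Since $2\varepsilon\le\kappa$, responsiveness gives $f(1)-f(0)\ge\sigma-2\chi$. So the thresholds $t_j=f(0)+5\chi j$, for $j\in[M]$, all lie in $(f(0),f(1)]$. For each $j$, bisect to find $p_j<p_j'\le p_j+\varepsilon/2$ with $f(p_j)<t_j\le f(p'_j)$. One-round losses are $2$-Lipschitz in $p$. Hence $x_{p_j}$ has $3\varepsilon$-best responses $y,y'$ with
$$e(y)<t_j+\chi,\qquad e(y')\ge t_j-\chi.\tag{6}$$

*Most thresholds work.* Define
$$B_p=\{y:\ \mu_\omega v_\omega(x_p,y_\omega)\ge\mu_\omega v_\omega(x_p,i)-3\varepsilon\ \text{ for all }\omega\in[k],\ i\in[n]\}.$$
This set contains all $3\varepsilon$-best responses to $x_p$, and all its elements are $3k\varepsilon$-best responses. It is determined by $kn^2$ inequalities that are linear in $p$. So it takes at most $kn^2+1$ values as $p$ varies. The numbers $\min_{B_p}e$ and $\max_{B_p}e$ therefore lie in a fixed set of at most $J$ points.

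Call $j$ *sound* if $t_j$ is more than $2\chi$ away from all these points. Each point spoils at most one threshold, so at least $J+1$ of the $M$ indices are sound. For sound $j$, (6) forces
$$\min_{B_{p_j}}e<t_j-2\chi,\qquad \max_{B_{p_j}}e>t_j+2\chi .$$

*The channel.* To receive one bit, play each $x_{p_j}$ for $R$ rounds. Index $j$ votes $1$ if the frequency of $z$ in its rounds is at least $t_j$. The decoded bit is the majority vote. Repeat this $K$ times.

The agent can send a bit by playing the minimizer or the maximizer of $e$ over each $B_{p_j}$. The whole message costs him at most $3k\varepsilon\tau=\eta_\ell$. By Hoeffding's inequality, a sound index votes wrongly with probability at most $\exp(-8R\chi^2)\le(KMN^6)^{-1}$. A union bound shows that the channel is good.

The length $\ell$, the number of queries, and the length of each query are all polynomial in the stated parameters. Theorem 4.2 completes the proof. ∎

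## B Supplementary Material for the Lower Bounds (Section 6)

### B.1 Precision is necessary (proof of Theorem 6.1)

*The games.* By Hoeffding's inequality, a random $m/2$-subset of $[m]$ meets a fixed one in at least $m/3$ points with probability at most $e^{-m/36}$. Greedy selection therefore gives a family $\mathcal F$ of at least $e^{m/36}$ such subsets, with pairwise intersections smaller than $m/3$.

The agent's actions are $[m]\cup\{*\}$, and $u(x,y)=\mathbf 1\{y=*\}$. For $S\in\mathcal F$, let
$$v(x,i)=x_i,\qquad v(x,*)=g_S(x)-\Big(1-\frac1m\Big),\qquad g_S(x)=\frac3m\Big(\sum_{i\in S}x_i-\sum_{i\notin S}x_i\Big).$$
Then $V(x)=\max_ix_i\in[1/m,1]$. The actual payoffs are $(v+2)/3\in[0,1]$, so $\kappa=1/4$ is valid. We use the unscaled $v$ when comparing strategies, and the actual payoffs when bounding losses.

The agent's current action changes his optimal discounted future payoff by at most $1-1/m$. So $*$ is never optimal outside the region $X_S=\{x:g_S(x)\ge\max_ix_i\}$. These regions are disjoint, because for $S\ne S'$,
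$$g_S(x)+g_{S'}(x)\le\frac6m\,|S\cap S'|\max_ix_i<2\max_ix_i .$$

*The benchmark is large.* Let $r=\lceil\log_2m\rceil+2$. An informed principal repeats the following cycle $\lfloor T/r\rfloor$ times. She plays the uniform distribution on $S$, followed by $r-1$ rounds of $e_1$. If the agent does not open a cycle with $*$, she plays the uniform distribution on $[m]$ forever.

With $\gamma'=(1-\xi)/2$, playing $*$ at the start of a cycle beats refusing by at least
$$\frac1m-\Big(1-\sum_{j=1}^{r-1}\gamma'^j\Big)\ge\frac1m-2^{1-r}-2\xi>0 .$$
Hence $\mathrm{OPT}_T(\theta^-)\ge\lfloor T/r\rfloor$.

*An imprecise agent reveals almost nothing.* Fix a policy. Let $\varepsilon=2^{-cm/\log_2m}$ and $D=\lceil\log_2(4/\varepsilon)\rceil$. Let $\psi$ be optimal at every node among strategies that never play $*$. It can be chosen independently of $S$.

For a node $a$, let $p_S(a)$ be the largest probability, over strategies that never play $*$, that the principal's action lies in $X_S$ now or in the next $D$ rounds. An optimal agent avoids $*$ until her action lies in $X_S$. So the loss of $\psi(a)$ is at most $2p_S(a)+2^{1-D}$, which is at most $\varepsilon$ if $p_S(a)\le\varepsilon/4$.

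Let the agent with set $S$ follow $\psi$ until he reaches a node with $p_S(a)>\varepsilon/4$, and then switch to optimal play. This agent is $\varepsilon$-rational.

Each $p_S(a)$ is at most $m^D$ times the corresponding probability under uniformly random play in $[m]$. Since the regions are disjoint, $\sum_Sp_S(a)\le(D+1)m^D$. So at any node, at most $4(D+1)m^D/\varepsilon$ sets $S$ trigger a switch. Averaging over $\mathcal F$ along the play of $\psi$, there is a set $S$ whose agent switches with probability at most
$$\frac{4T(D+1)m^D}{\varepsilon\,e^{m/36}}\le\frac1T,$$
provided $c$ is small and $m$ is large. Against this agent the principal earns at most $1$ in expectation. ∎

### B.2 A bound on patience is necessary (proof of Theorem 6.2)

Let $x\in[0,1]$ be the probability of punishment, and let $y\in\{0,1\}$ indicate compliance. Set
$$u(x,y)=\frac{1-x+y}{2},\qquad v(x,y)=1-\frac y2-\frac{2x}{\tau}.$$

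*The benchmarks.* The impatient agent, with $\gamma=1/2$, never complies. All future punishments together cost him at most $2/\tau<1/2$. His benchmark is $T/2$.

Against the patient agent, with $\gamma=1-1/\tau$, an informed principal uses cycles of $\tau+1$ rounds. She demands compliance in the first round of each cycle, and punishes a refusal in the other $\tau$ rounds. Since $((1-\xi)\gamma)^\tau>1/3$, the punishment costs him more than $2/3$, so he complies. His benchmark is therefore at least $T/2+T/(8\tau)$.

*The trade-off.* Fix a policy. Call a node *threatening* if compliance has zero loss there for the patient agent. Let $p$ be the probability that an agent who always refuses reaches a threatening node.

At a threatening node, refusing forever must lead to expected total punishment $\mathbb E\sum_t x_t\ge\tau/4$. Otherwise it would be strictly better than complying. So the regret against the impatient agent is at least $p\tau/8$.

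The patient agent refuses until he reaches a threatening node, which happens with probability $p$. From any node, his expected discounted number of compliances is at most $4$, since all punishments together cost him at most $2$. The identity in Step 3 of the proof of Proposition 4.1 then bounds the expected undiscounted number by $4(1+T/\tau)\le8T/\tau$. So the principal earns at most $T/2+4pT/\tau$ against him.

If $p>1/64$, the regret against the impatient agent is at least $\tau/512$. Otherwise, the regret against the patient agent is at least $T/(16\tau)$. ∎
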